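\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb,mathrsfs,geometry,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\np}{\widehat{\mathfrak{n}}_+}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}_k}
\newcommand{\B}{\mathsf{B}_{0|1}(u,v)}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Mod}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\catO}{\mathscr{O}}
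\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Relaxed highest weight modules over the $\osp$ minimal models]
{A short proof of the classification of relaxed highest weight modules over
the $\osp$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wood's classification of the simple relaxed highest
weight modules over the simple affine vertex operator superalgebra of $\osp$
at admissible level, and of its rationality in category $\catO$. In each of
the Neveu-Schwarz and Ramond sectors, the allowed highest weights are the
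zeros of one polynomial. These polynomials obey two reflection symmetries, one
coming from the Casimir operators and the other from spectral flow. Applying
the reflections alternately to the zeros supplied by finite dimensional
modules yields as many zeros as the degree permits. All admissible levels and
both sectors are treated at once. No singular vector formula, free field
realisation, coset or earlier classification for affine $\slt$ is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

At an admissible level, the universal affine vertex operator superalgebra of
$\osp$ is not simple, and its simple quotient is called an $\osp$ minimal
model. Wood \cite{Wood} classified the simple relaxed highest weight modules
over these minimal models and proved that they are rational in category
$\catO$. The aim of this article is to derive the classification from little
more than the representation theory of $\osp$ and $\slt$ themselves.

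Fix integers $u\ge2$ and $v\ge1$ with $u-v\in2\ZZ$ and
$\gcd(u,\frac{u-v}{2})=1$. We write $\B$ for the minimal model of level $k$,
where
\begin{equation}
  t=2k+3=\frac{u}{v}.
\end{equation}
For integers $i$ and $j$, put
\begin{equation}
  s_{i,j}=\frac{i-jt}{2},\qquad
  \lambda_{i,j}=
  \begin{cases}
    s_{i,j}-\frac12&\text{if $i+j$ is odd},\\
    s_{i,j}-1&\text{if $i+j$ is even},
  \end{cases}
  \qquad
  q_{i,j}=\frac{s_{i,j}^2-1}{2}.
\end{equation}
The \emph{Kac tables} $\K^\NS$ and $\K^\Ra$ consist of the pairs $(i,j)$ with
$1\le i\le u-1$ and $1\le j\le v-1$ for which $i+j$ is odd and even,
respectively.

A simple relaxed highest weight module is determined by its \emph{top space},
the subspace of least conformal weight. We name these modules as in
\cite{Wood}. Weights are eigenvalues of the Cartan generator $h$, and $\Pi$
denotes parity reversal.
\begin{itemize}
\item In the Neveu-Schwarz sector, the top space is a simple $\ZZ_2$-graded
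  weight module over $\osp$.
  \begin{enumerate}
  \item For $\Mod{A}_\lambda$, $\lambda\in\ZZ_{\ge0}$, it is finite
    dimensional with an even highest weight vector of weight $\lambda$.
  \item For $\Mod{B}^+_\lambda$, $\lambda\notin\ZZ_{\ge0}$, and
    $\Mod{B}^-_\lambda$, $\lambda\notin\ZZ_{\le0}$, it is infinite dimensional
    with an even highest, respectively lowest, weight vector of weight
    $\lambda$.
  \item For $\Mod{C}_{[\lambda],s}$, $[\lambda]\in\CC/2\ZZ$, it is dense. Its
    even vectors have weights in $[\lambda]$ and super-Casimir eigenvalue $s$.
    Simplicity requires $\pm(s-\frac12)\notin[\lambda]$.
  \end{enumerate}
\item In the Ramond sector, the top space is a simple weight module over
  $\slt$, which we take to be even.
  \begin{enumerate}[start=4]
  \item For $\Mod{F}_\lambda$, $\lambda\in\ZZ_{\ge0}$, it is finite
    dimensional with highest weight $\lambda$.
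  \item For $\Mod{D}^+_\lambda$, $\lambda\notin\ZZ_{\ge0}$, and
    $\Mod{D}^-_\lambda$, $\lambda\notin\ZZ_{\le0}$, it is infinite dimensional
    with highest, respectively lowest, weight $\lambda$.
  \item For $\Mod{E}_{[\lambda],q}$, $[\lambda]\in\CC/2\ZZ$, it is dense, with
    weights in $[\lambda]$ and Casimir eigenvalue $q$. Simplicity requires
    $q\ne\frac12\mu(\mu+2)$ for all $\mu\in[\lambda]$.
  \end{enumerate}
\end{itemize}
The simplicity conditions for dense modules are those of \cite{CKLR}. They
differ slightly from the ones printed in the preprint version of \cite{Wood};
the proof below does not depend on their form.

\begin{thm*}[Wood]
  Up to parity reversal, the simple $\ZZ_2$-graded relaxed highest weight
  modules over $\B$ are precisely the following.

  \noindent In the Neveu-Schwarz sector:
  \begin{enumerate}
  \item $\Mod{A}_{\lambda_{i,0}}$, for odd $i$ with $1\le i\le u-1$.
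  \item $\Mod{B}^+_{\lambda_{i,j}}$ and $\Mod{B}^-_{-\lambda_{i,j}}$, for
    $(i,j)\in\K^\NS$.
  \item The simple dense modules $\Mod{C}_{[\lambda],s_{i,j}}$, for
    $(i,j)\in\K^\NS$.
  \end{enumerate}
  In the Ramond sector:
  \begin{enumerate}[start=4]
  \item $\Mod{F}_{\lambda_{i,0}}$, for even $i$ with $1\le i\le u-1$.
  \item $\Mod{D}^+_{\lambda_{i,j}}$ and $\Mod{D}^-_{-\lambda_{i,j}}$, for
    $(i,j)\in\K^\Ra$.
  \item The simple dense modules $\Mod{E}_{[\lambda],q_{i,j}}$, for
    $(i,j)\in\K^\Ra$.
  \end{enumerate}
  The only coincidences among these modules and their parity reversals come
  from
  $\Pi\Mod{C}_{[\lambda],s_{i,j}}\cong\Mod{C}_{[\lambda+1],s_{u-i,v-j}}$ and
  $q_{i,j}=q_{u-i,v-j}$. Moreover, $\B$ is rational in category $\catO$ in
  both sectors.
\end{thm*}

The case $(u,v)=(2,4)$ was settled by Ridout, Snadden and Wood \cite{RSW}.
Wood's proof of the general case constructs the vacuum singular vector with
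screening operators, in one free field realisation for $k<-1$ and another for
$k>-1$, and evaluates its zero mode with Jack polynomials. Creutzig, Kanade,
Liu and Ridout \cite{CKLR} gave a second proof. They induce modules from a
product of affine $\slt$ and Virasoro minimal models, using the known module
classifications for these and the theory of vertex algebra extensions.

There are also proofs of parts of the theorem. Gorelik and Serganova \cite{GS}
deduce the statement about Neveu-Schwarz modules in category $\catO$, for all
$\mathfrak{osp}(1|2n)$, from Arakawa's theorem \cite{Ara} for
$\mathfrak{sp}(2n)$. For $n=1$ the latter is the theorem of Adamovi\'c and
Milas \cite{AM}, whose proof uses an explicit singular vector formula. Li and
Wang \cite{LW} classify the Neveu-Schwarz highest weight modules using a
formula of Malikov--Feigin--Fuchs type and its projection, computed by Iohara
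and Koga \cite{IK}. Kawasetsu and Ridout \cite{KR} show how a relaxed
classification can be obtained from a highest weight one. Thus each known
route to the theorem rests on an explicit construction of a singular vector,
either for $\osp$ or for $\slt$.

\smallskip

The proof given here uses only the weights of the singular vector. In each
sector $\epsilon$, the zero mode of its descendant of weight $0$ acts on
highest weight vectors by a polynomial $P^\epsilon(s)$ in the shifted highest
weight $s$. This polynomial is non-zero and has degree at most $(u-1)v/2$. It
is the product of some evident linear factors $s-s_{i,0}$ and a polynomial in
a Casimir eigenvalue, so its remaining zeros are symmetric under $s\mapsto-s$.
Spectral flow shows that $s\mapsto\frac t2-s$ exchanges the zeros of $P^\NS$
and $P^\Ra$. Alternating these two reflections gives a chain of zeros
\begin{equation}
  s_{i,0}\longmapsto-s_{i,1}\longmapsto s_{i,1}\longmapsto-s_{i,2}
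  \longmapsto s_{i,2}\longmapsto\cdots\longmapsto s_{i,v-1}.
\end{equation}
In this way each polynomial acquires $(u-1)v/2$ distinct zeros, which
determines it.

Both halves of this argument have precedents. The two reflections are rank one
versions of those in Arakawa's affine analogue of the Duflo--Joseph lemma
\cite[Sec.~2]{Ara}. He uses them, for Lie algebras, to show that admissible
modules are modules over the simple quotient, and then obtains the converse by
reduction to \cite{AM}. Determining the image of a singular vector in the Zhu
algebra by finding as many zeros as its degree allows is the strategy of
\cite{RW,Wood}, where the zeros come from Jack polynomials. Our contribution is
the observation that the reflections alone already saturate the degree bound,
so that the converse needs no further input. The deduction of rationality from
the classification follows the usual lines, as in \cite{Wood}.

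\medskip

The article has three further sections. Section~\ref{sec:osp} fixes
conventions and states the general results that we quote.
Section~\ref{sec:zhu} states the formulae for the images of the singular
vector in the two Zhu algebras, Theorem~\ref{thm:image}, and deduces the
classification and rationality from them. The Kac--Kazhdan criterion is quoted
there for the rationality. Section~\ref{sec:proof} proves
Theorem~\ref{thm:image}.

\section{The $\osp$ minimal models}
\label{sec:osp}

All modules are $\ZZ_2$-graded. The symbol $\epsilon$ stands for one of the
sectors $\NS$ and $\Ra$, and $\doteq$ denotes equality up to a non-zero
constant factor.

\subsection{The finite dimensional algebras}

The Lie superalgebra $\g=\osp$ has even basis vectors $e,h,f$ and odd basis
vectors $x,y$. Its enveloping algebra $\U(\g)$ is generated by $x$, $y$ and
$h$, subject to
\begin{equation}
  [h,x]=x,\qquad [h,y]=-y,\qquad xy+yx=h,
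\end{equation}
with $e=x^2$ and $f=-y^2$. The invariant form is normalised by
$\kappa(h,h)=\kappa(x,y)=2$ and $\kappa(e,f)=1$. We put $\g^\NS=\g$ and let
$\g^\Ra\cong\slt$ be the even subalgebra. The super-Casimir of $\g^\NS$ and the
Casimir of $\g^\Ra$ are
\begin{equation}
  \Sigma=xy-yx+\tfrac12,\qquad Q=\tfrac12h^2+ef+fe.
\end{equation}
The element $\Sigma$ commutes with $h$ and anticommutes with $x$ and $y$, while
$Q$ is central in $\U(\g^\Ra)$.

Let $\overline{\Mod{V}}{}^\epsilon(s)$ be the Verma module over $\g^\epsilon$
whose highest weight vector $\ket{s}$ has weight $s-\frac12$ if $\epsilon=\NS$
and $s-1$ if $\epsilon=\Ra$. Then $\Sigma\ket{s}=s\ket{s}$ and
$Q\ket{s}=\frac12(s^2-1)\ket{s}$, respectively. Induction on $n\ge1$ gives
\begin{equation}\label{eq:verma}
  xy^n\ket{s}=
  \begin{cases}
    (s-\frac n2)\,y^{n-1}\ket{s}&\text{for $n$ odd},\\
    -\frac n2\,y^{n-1}\ket{s}&\text{for $n$ even},
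  \end{cases}
  \qquad\text{respectively}\qquad
  ef^n\ket{s}=n(s-n)f^{n-1}\ket{s}.
\end{equation}

Up to parity reversal, the simple weight modules over $\g^\epsilon$ are the top
spaces listed in the introduction; see \cite{Maz} for $\slt$ and
\cite[Thm.~2]{RSW} for $\osp$. Each has a \emph{parameter} $s$: if
$\epsilon=\NS$, then $\Sigma$ acts as $s$ on even vectors and as $-s$ on odd
ones, and if $\epsilon=\Ra$, then $Q$ acts as $\frac12(s^2-1)$. Only $\pm s$
will matter. For the modules with a highest or lowest weight, the parameters
are
\begin{equation}\label{eq:params}
  \begin{array}{c|cccc}
    \text{top space of}&\Mod{A}_\lambda,\ \Mod{B}^+_\lambda&\Mod{B}^-_\lambda
      &\Mod{F}_\lambda,\ \Mod{D}^+_\lambda&\Mod{D}^-_\lambda\\ \hline
    s&\lambda+\frac12&\frac12-\lambda&\lambda+1&1-\lambda
  \end{array}
\end{equation}
The finite dimensional simple modules therefore have parameter $s_{i,0}$, where
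$i$ is positive and is odd for $\epsilon=\NS$ and even for $\epsilon=\Ra$. On
such a module, $x^n=0$ if and only if $n\ge i$, respectively $e^n=0$ if and
only if $n\ge i/2$. On the infinite dimensional simple modules, $x$,
respectively $e$, is injective or surjective, so none of its powers vanishes.

The next lemma is a well known consequence of separation of variables in rank
one.

\begin{lem}\label{lem:shape}
  Let $n\ge0$.
  \begin{enumerate}
  \item An element of $\U(\g^\NS)$ of weight $n$ which supercommutes with $x$
    has the form $x^ng(\Sigma)$, where $g$ is a polynomial with
    $g(-s)=(-1)^ng(s)$.
  \item An element of $\U(\g^\Ra)$ of weight $2n$ which commutes with $e$ has
    the form $e^ng(Q)$, where $g$ is a polynomial.
  \end{enumerate}
\end{lem}

\begin{proof}
  The monomials $x^ay^bh^c$ form a basis of $\U(\g)$, so left multiplication by
  $x$ is injective. The elements $h$ and $\Sigma$ are algebraically
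  independent, as their eigenvalues on the vectors $y^{2b}\ket{s}$ show. We have
  $xy=\frac12(h+\Sigma-\frac12)$ and $p(h,\Sigma)\,x=x\,p(h+1,-\Sigma)$ for
  every polynomial $p$. Hence $x^by^b\in\CC[h,\Sigma]$ by induction on $b$, and
  every element of weight $n$ has the form $x^np(h,\Sigma)$. It supercommutes
  with $x$ if and only if $p(h,\Sigma)=(-1)^np(h+1,-\Sigma)$. Applying this
  twice shows that $p$ is periodic in $h$, hence independent of $h$, and part
  (1) follows. Part (2) is proved in the same way from the basis $e^af^bh^c$
  and the identities $ef=\frac12(Q-\frac12h^2+h)$ and
  $p(h,Q)\,e=e\,p(h+2,Q)$.
\end{proof}

\subsection{The affinisations}

The affinisation $\hg^\epsilon$ is spanned by a central element $K$ and modes
$b_n$, $b\in\g$. Here $n\in\ZZ$, except that $n\in\ZZ+\frac12$ when $b$ is odd
and $\epsilon=\Ra$. The brackets are
\begin{equation}
  [a_m,b_n]=[a,b]_{m+n}+m\,\kappa(a,b)\,\delta_{m+n,0}K.
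\end{equation}
The zero modes span a copy of $\g^\epsilon$. We only consider smooth modules on
which $K$ acts as $k$. They carry the Sugawara operator $L_0$, which satisfies
$[L_0,b_n]=-nb_n$.

Given a $\g^\epsilon$-module $\Mb$, let $\Ind\Mb$ be the induced module in
which the positive modes annihilate $\Mb$. It is graded by \emph{depth}, with
$\Mb$ in depth $0$ and $b_{-n}$ raising the depth by $n$. If $\Mb$ is a simple
weight module, then $L_0$ differs from the depth by a constant. So all
submodules are graded and there is a unique simple quotient $\Mod{L}(\Mb)$,
whose top space is $\Mb$. The $\Mod{L}(\Mb)$ are the \emph{simple relaxed
highest weight modules}.

Let $\np\subset\hg^\epsilon$ be spanned by the positive modes, $e_0$ and, if
$\epsilon=\NS$, also $x_0$. A \emph{singular vector} is an eigenvector of $h_0$
of definite parity which is annihilated by $\np$, and a \emph{highest weight
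module} is a module generated by a singular vector. The Verma modules are
$\Mod{V}^\epsilon(s)=\Ind\overline{\Mod{V}}{}^\epsilon(s)$. On a Neveu-Schwarz
singular vector of weight $s-\frac12$, we have
\begin{equation}\label{eq:L0}
  L_0=\frac{s^2-\frac14}{2t}.
\end{equation}
Category $\catO$ consists of the finitely generated modules on which $h_0$ acts
semisimply and $\np$ acts locally nilpotently, meaning that each vector is
annihilated by all sufficiently long products of elements of $\np$. We do not
assume that $L_0$ acts semisimply.

Conjugation followed by spectral flow gives an isomorphism
$\zeta\colon\hg^\Ra\to\hg^\NS$, which fixes $K$ and satisfies
\begin{equation}
  \zeta(e_n)=-f_{n+1},\quad \zeta(x_n)=-y_{n+\frac12},\quad
  \zeta(h_n)=-h_n+\delta_{n,0}K,\quad
  \zeta(y_n)=x_{n-\frac12},\quad \zeta(f_n)=-e_{n-1}.
\end{equation}
It maps $\np$ onto $\np$. The pullback $\M\mapsto\zeta^*\M$ is therefore an
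equivalence between the two sectors of category $\catO$. Since
$k-(s-\frac12)=(\frac t2-s)-1$, we have
\begin{equation}\label{eq:zetaverma}
  \zeta^*\Mod{V}^\NS(s)\cong\Mod{V}^\Ra(\tfrac t2-s).
\end{equation}

\subsection{The vertex operator superalgebras}

Let $\V$ be the universal affine vertex operator superalgebra, induced from the
trivial $\g$-module. The parity of a vector in $\V$ is its weight modulo $2$.
Smooth $\hg^\NS$-modules of level $k$ are the same as $\V$-modules, and smooth
$\hg^\Ra$-modules of level $k$ are the same as parity twisted $\V$-modules
\cite{Li96}. If $a\in\V$ has conformal weight $\wt a$, we write its field as
$Y(a,z)=\sum_na_nz^{-n-\wt a}$, so that $a_n$ lowers the depth by $n$.

\begin{prop}[{\cite{KW,IK}; see also \cite[Sec.~2.2]{LW}}]\label{prop:chi}
  The maximal ideal of $\V$ is generated by a singular vector $\chi$ of weight
  $u-1$ and conformal weight
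  \begin{equation}
    N=\tfrac12(u-1)v.
  \end{equation}
\end{prop}

The minimal model is $\B=\V/\langle\chi\rangle$. The space $E=\U(\g)\chi$ is a
finite dimensional highest weight $\g$-module, so by \eqref{eq:verma} it has
the basis $y_0^p\chi$, $0\le p\le2u-2$. The vectors of $\V$ that act as zero on
a given module form an ideal. Hence a $\V$-module, twisted or not, is a
$\B$-module if and only if $Y(a,z)=0$ on it for all $a\in E$. The positive
modes annihilate $E$, so the commutator formula reduces in either sector to
\begin{equation}\label{eq:comm}
  [b_m,a_n]=(b_0a)_{m+n},\qquad b\in\g,\ a\in E.
\end{equation}

The automorphism $\gamma=\exp(-e_0)\exp(f_0)\exp(-e_0)$ of $\V$ preserves $E$
and negates weights. On the generators it acts by $x\mapsto-y$, $y\mapsto x$
and $h\mapsto-h$. A theorem of Li \cite{Li96,Li97} states that, for any
$\V$-module $\M$, the fields $Y_\M(\Delta(z)a,z)$ with
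\begin{equation}
  \Delta(z)=z^{-h_0/2}\exp\Bigl(\sum_{n\ge1}\frac{h_n}{2n}(-z)^{-n}\Bigr)
\end{equation}
make $\M$ into a parity twisted $\V$-module. Comparing the generating fields
shows that $Y_{\zeta^*\M}(a,z)=Y_\M(\Delta(z)\gamma a,z)$. As the $h_n$ with
$n\ge1$ annihilate $E$, we obtain
\begin{equation}\label{eq:flow}
  Y_{\zeta^*\M}(a,z)=z^{\mu/2}\,Y_\M(\gamma a,z)
  \qquad\text{for $a\in E$ of weight $\mu$.}
\end{equation}
In particular, $\M$ is a $\B$-module if and only if $\zeta^*\M$ is.

\section{Zero modes and the classification of modules}
\label{sec:zhu}

Let $a\in\V$, and assume that $a$ is even if $\epsilon=\Ra$. The zero mode
$a_0$ preserves the depth $0$ subspace of $\Ind\U(\g^\epsilon)$, so we may
define $[a]^\epsilon=a_0\cdot1\in\U(\g^\epsilon)$. By the universal property of
induction, $a_0m=[a]^\epsilon m$ for every vector $m$, in any module, which is
annihilated by the positive modes. Thus $[a]^\epsilon$ is the image of $a$ in
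the untwisted or twisted Zhu algebra of $\V$ \cite{FZ,KacWang,RSW}. By
\eqref{eq:comm},
\begin{equation}\label{eq:equiv}
  [b_0a]^\epsilon=(\ad b)\,[a]^\epsilon,\qquad b\in\g^\epsilon,\ a\in E.
\end{equation}

Put $d=\lfloor\frac{u-1}{2}\rfloor$ and
\begin{equation}
  \chi^\NS=\chi,\qquad
  \chi^\Ra=
  \begin{cases}
    \chi&\text{if $u$ is odd},\\
    y_0\chi&\text{if $u$ is even}.
  \end{cases}
\end{equation}
The vector $\chi^\Ra$ has weight $2d$, is annihilated by $e_0$ and generates
the even part of $E$ over $\g^\Ra$. In both sectors, then,
$\U(\g^\epsilon)\chi^\epsilon$ is the part of $E$ whose fields have zero modes.
We abbreviate $[\chi^\epsilon]^\epsilon$ to $[\chi^\epsilon]$. The first two
lemmas are standard facts about Zhu algebras, and we include their proofs.

\begin{lem}\label{lem:criterion}
  Let $\Mb$ be a simple weight module over $\g^\epsilon$. Then
  $\M=\Mod{L}(\Mb)$ is a $\B$-module if and only if $[\chi^\epsilon]\Mb=0$.
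\end{lem}

\begin{proof}
  The condition is clearly necessary. If it holds, then \eqref{eq:equiv} shows
  that all zero modes of vectors in $E$ annihilate $\Mb$. Hence $a_n\Mb=0$ for
  all $a\in E$ and $n\ge0$. By \eqref{eq:comm}, the sum $\M'$ of all the spaces
  $a_n\M$, $a\in E$, is a submodule. Every vector of $\M$ is obtained by
  applying negative modes to $\Mb$. Commuting $a_n$ past these modes with
  \eqref{eq:comm}, we see that $\M'$ is spanned by products of negative modes
  applied to the spaces $a_n\Mb$, with $a\in E$ and $n<0$. So $\M'$ lies in
  positive depth. It is therefore a proper submodule of $\M$, hence zero.
\end{proof}

\begin{lem}\label{lem:nonzero}
  For every $a\in E$, the element $[a]^\NS$ is a linear combination of products
  of at most $N$ elements of $\g$. Moreover, $[\chi^\NS]\ne0$.
\end{lem}

\begin{proof}
  Let $\Mb$ be a $\g$-module and let $m\in\Mb\subset\Ind\Mb$. For $b\in\g$,
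  $a\in\V$ and $n\ge1$, the definition of the normally ordered product gives
  \begin{equation}\label{eq:normal}
    Y(b_{-n}a,z)m=\sum_{p\ge n}\binom{p-1}{n-1}z^{p-n}\,b_{-p}Y(a,z)m
    \pm z^{-n}\,Y(a,z)b_0m.
  \end{equation}
  Now let $a=b^1_{-n_1}\cdots b^r_{-n_r}\mathbf{1}$ be a monomial, and apply
  \eqref{eq:normal} $r$ times. Only one of the resulting terms has depth $0$,
  and it gives $[a]^\NS=\pm b^r\cdots b^1$. Since $r\le\wt a$, the first claim
  follows.

  The same expansion shows that the coefficient of $z^0$ in $Y(a,z)m$ is
  $b^1_{-n_1}\cdots b^r_{-n_r}m$ plus terms with fewer than $r$ negative modes.
  Write $\chi$ in a Poincar\'e--Birkhoff--Witt basis and consider its longest
  monomials. It follows that $Y(\chi,z)m\ne0$ for $m\neq0$, so no Verma module
  $\Mod{V}^\NS(s)$ is a $\B$-module.

  Finally, take $s$ to be irrational. By \eqref{eq:L0}, a singular vector of
  $\Mod{V}^\NS(s)$ of weight $s-\frac12+r$ and depth $n$ satisfies
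  $r(2s+r)=2tn$. As $r,n\in\ZZ$, this forces $r=n=0$. So $\Mod{V}^\NS(s)$ is
  simple, and Lemma~\ref{lem:criterion} gives $[\chi^\NS]\ne0$.
\end{proof}

Let $\I^\NS$ and $\I^\Ra$ be the sets of odd and even integers, respectively,
in the range $1\le i\le u-1$. We extend the Kac tables by the pairs with $j=0$:
\begin{equation}
  \T^\epsilon=\K^\epsilon\cup(\I^\epsilon\times\{0\}).
\end{equation}
The involution $(i,j)\mapsto(u-i,v-j)$ preserves $\K^\epsilon$, and
\begin{equation}\label{eq:reflections}
  s_{u-i,v-j}=-s_{i,j}=\tfrac t2-s_{i,j-1}.
\end{equation}
We denote the set of orbits of this involution on $\K^\Ra$ by
$\overline{\K}{}^\Ra$.

\begin{lem}\label{lem:arith}
  Suppose that $i+j\equiv i'+j'\pmod2$. Then $s_{i,j}=s_{i',j'}$ if and only if
  $(i',j')=(i+nu,j+nv)$ for some $n\in\ZZ$. The numbers $s_{i,j}$ with
  $(i,j)\in\T^\epsilon$ are distinct, and there are $N$ of them.
\end{lem}

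\begin{proof}
  The equation $s_{i,j}=s_{i',j'}$ says that $i'-i=(j'-j)u/v$. If it holds,
  then $(j'-j)(u-v)/v$ equals the even integer $(i'-i)-(j'-j)$. As $v$ is
  coprime to $\frac{u-v}{2}$, it divides $j'-j$. This proves the first claim,
  and distinctness follows because $0\le j\le v-1$ on $\T^\epsilon$. One of
  $u-1$ and $v$ is even, so exactly half of the $(u-1)v$ pairs with
  $1\le i\le u-1$ and $0\le j\le v-1$ have odd sum.
\end{proof}

We can now state Wood's formulae for the images of the singular vector. Their
proof occupies Section~\ref{sec:proof} and uses nothing from the rest of the
present section.

\begin{thm}\label{thm:image}
  We have
  \begin{equation}
    [\chi^\NS]\doteq x^{u-1}\prod_{(i,j)\in\K^\NS}(\Sigma-s_{i,j}),\qquad
    [\chi^\Ra]\doteq e^{d}\prod_{(i,j)\in\overline{\K}{}^\Ra}(Q-q_{i,j}).
  \end{equation}
\end{thm}

\begin{thm}\label{thm:class}
  The simple relaxed highest weight $\B$-modules, and the coincidences among
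  them, are as listed in the introduction.
\end{thm}

\begin{proof}
  Let $\Mb$ be a simple weight module over $\g^\epsilon$ with parameter $s$.
  The set of the $s_{i,j}$ with $(i,j)\in\K^\epsilon$ is stable under negation.
  So the product over the Kac table in Theorem~\ref{thm:image} acts on $\Mb$ as
  zero if $s$ lies in this set, and acts invertibly otherwise. By
  Lemma~\ref{lem:criterion}, $\Mod{L}(\Mb)$ is therefore a $\B$-module exactly
  in the following two cases.
  \begin{itemize}
  \item The factor $x^{u-1}$, respectively $e^d$, annihilates $\Mb$. This means
    that $\Mb$ is finite dimensional with parameter $s_{i,0}$,
    $i\in\I^\epsilon$, and gives items (1) and (4).
  \item The parameter is $s_{i,j}$ for some $(i,j)\in\K^\epsilon$. By
    Lemma~\ref{lem:arith}, this differs from every $s_{i',0}$ with
    $i'\equiv i+j\pmod 2$. So $\lambda_{i,j}\notin\ZZ$ and $\Mb$ is infinite
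    dimensional. By \eqref{eq:params}, this gives items (2), (3), (5) and (6).
  \end{itemize}
  Two of these modules are isomorphic if and only if their top spaces are. The
  statement about coincidences thus follows from the distinctness of the
  $s_{i,j}$ and \eqref{eq:reflections}.
\end{proof}

For rationality we use the Kac--Kazhdan criterion \cite{KK}; see
\cite[Secs.~1--2]{GK} and \cite{IK} for the extension to superalgebras. Let
$\alpha$ be the root of $x$, let $\delta$ be the minimal imaginary root and let
$\rho$ be the Weyl vector of $\hg^\NS$.

\begin{prop}[Kac--Kazhdan criterion]\label{prop:KK}
  At a non-critical level, suppose that the Neveu-Schwarz Verma module of
  affine highest weight $\Lambda$ has a simple subquotient of highest weight
  $\Lambda'$. Then $\Lambda'$ is reached from $\Lambda$ in finitely many steps
  $\nu\mapsto\nu-\ell\beta$, where $\ell$ is a positive integer, $\beta$ is a
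  positive root and $2(\nu+\rho,\beta)=\ell(\beta,\beta)$. In each step, either
  $\beta=\pm\alpha+n\delta$ with $\ell$ odd, or $\beta=\pm2\alpha+n\delta$ with
  $n$ odd.
\end{prop}

If $\nu(h_0)=s-\frac12$, then $(\nu+\rho,\alpha)=\frac s2$ and
$(\nu+\rho,\delta)=\frac t2$, while $(\alpha,\alpha)=\frac12$. The condition on
a step thus reads $s=s_{i,j}$, with $(i,j)=\pm(\ell,2n)$ in the first case and
$(i,j)=\pm(2\ell,n)$ in the second. The step lowers $s$ by $i$. So, in terms of
$s$, every step has the form
\begin{equation}\label{eq:step}
  s_{i,j}\longmapsto s_{-i,j},\qquad\text{with $i+j$ odd.}
\end{equation}

\begin{lem}\label{lem:hwsimple}
  If all simple subquotients of a Neveu-Schwarz highest weight module are
  $\B$-modules, then the module is simple.
\end{lem}

\begin{proof}
  Suppose that a proper submodule contains a singular vector. By
  Theorem~\ref{thm:class}, the generator and this vector have weights
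  $s_{i,j}-\frac12$ and $s_{i',j'}-\frac12$, with $(i,j),(i',j')\in\T^\NS$. By
  Lemma~\ref{lem:arith}, a step \eqref{eq:step} starting from $s_{a,j}$, with
  $a+j$ odd, has the form
  \begin{equation}
    s_{a,j}=s_{a+nu,j+nv}\longmapsto s_{-a-nu,j+nv}=s_{-a-2nu,j}.
  \end{equation}
  Proposition~\ref{prop:KK} therefore gives $s_{i',j'}=s_{a,j}$ for some
  $a\equiv\pm i\pmod{2u}$. Using Lemma~\ref{lem:arith} again, we get $j'=j$ and
  $i'=a$. Hence $i'=i$, as both lie between $1$ and $u-1$. By \eqref{eq:L0},
  the singular vector has the same weight and conformal weight as the
  generator, so it is a multiple of the generator. This is a contradiction.
  Every non-zero submodule contains a singular vector, so the module is simple.
\end{proof}

\begin{thm}\label{thm:rational}
  In both sectors, $\B$ has finitely many simple modules in category $\catO$,
  and every $\B$-module in category $\catO$ is semisimple.
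\end{thm}

\begin{proof}
  By \eqref{eq:flow}, it is enough to treat the Neveu-Schwarz sector. The
  simple objects of $\catO$ are highest weight modules, so finiteness follows
  from Theorem~\ref{thm:class}. A module in $\catO$ is generated by a finite
  dimensional graded subspace which is stable under $h_0$ and $\np$, and on
  which $\np$ acts nilpotently. It therefore has a finite filtration whose
  quotients are highest weight modules. For a $\B$-module, these quotients are
  simple by Lemma~\ref{lem:hwsimple}.

  It remains to split an exact sequence
  $0\to\Mod{L}'\to\M\to\Mod{L}\to0$ in $\catO$, where $\Mod{L}$ and $\Mod{L}'$
  are simple $\B$-modules. The simultaneous generalised eigenspaces of $h_0$
  and $L_0$ in $\M$ are finite dimensional. Lift the highest weight vector of
  $\Mod{L}$ to a vector $m$ of definite parity in the corresponding space. If
  $m$ is singular, then it generates a simple submodule by
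  Lemma~\ref{lem:hwsimple}, and the sequence splits. If not, then $\np m$ is a
  non-zero subspace of $\Mod{L}'$, so the affine highest weight of $\Mod{L}'$
  is strictly greater than that of $\Mod{L}$. In this case take restricted
  duals with respect to the anti-involution $x_n\leftrightarrow y_{-n}$,
  $h_n\mapsto h_{-n}$. This gives $0\to\Mod{L}\to\M^\vee\to\Mod{L}'\to0$, in
  which the corresponding lift has maximal weight and so is singular. The dual
  sequence splits by Lemma~\ref{lem:hwsimple}, hence so does the original one.
\end{proof}

\section{The proof of Theorem \ref{thm:image}}
\label{sec:proof}

By \eqref{eq:equiv} and Lemma~\ref{lem:shape}, there are polynomials $g^\NS$
and $g^\Ra$ such that
\begin{equation}
  [\chi^\NS]=x^{u-1}g^\NS(\Sigma),\qquad [\chi^\Ra]=e^dg^\Ra(Q).
\end{equation}
Put $G^\NS(s)=g^\NS(s)$ and $G^\Ra(s)=g^\Ra\bigl(\frac12(s^2-1)\bigr)$. The
first of these is even or odd by Lemma~\ref{lem:shape}, and the second is even.
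In both sectors, therefore,
\begin{equation}\label{eq:sym}
  G^\epsilon(-s)=\pm G^\epsilon(s).
\end{equation}
The weight $0$ subspace of $E$ is spanned by the even vector
\begin{equation}
  \eta=y_0^{u-1}\chi^\NS=(-1)^df_0^d\chi^\Ra.
\end{equation}
Define $P^\epsilon(s)$ by $\eta_0\ket{s}=P^\epsilon(s)\ket{s}$ in the Verma
module $\Mod{V}^\epsilon(s)$.

\begin{lem}\label{lem:P}
  The functions $P^\epsilon$ have the following properties.
  \begin{enumerate}
  \item $P^\epsilon(s)\doteq
    G^\epsilon(s)\prod_{i\in\I^\epsilon}(s-s_{i,0})$.
  \item $P^\Ra(\frac t2-s)\doteq P^\NS(s)$.
  \item $P^\NS$ and $P^\Ra$ are non-zero polynomials of degree at most $N$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:equiv}, $[\eta]^\NS=(\ad y)^{u-1}[\chi^\NS]$. This is a linear
  combination of the elements $y^p[\chi^\NS]y^{u-1-p}$, and the one with $p=0$
  has coefficient $\pm1$. The weight of $[\chi^\NS]y^{u-1-p}\ket{s}$ exceeds
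  that of $\ket{s}$ by $p$, so this vector vanishes for $p>0$. Hence
  \begin{equation}
    P^\NS(s)\ket{s}=\pm x^{u-1}g^\NS(\Sigma)y^{u-1}\ket{s}
    =\pm G^\NS(s)\,x^{u-1}y^{u-1}\ket{s},
  \end{equation}
  where the second equality uses \eqref{eq:sym}. In the same way,
  $P^\Ra(s)\ket{s}=\pm G^\Ra(s)\,e^df^d\ket{s}$. Part (1) now follows from
  \eqref{eq:verma}.

  The automorphism $\gamma$ preserves the weight $0$ subspace of $E$, so
  $\gamma\eta\doteq\eta$. By \eqref{eq:flow}, the operators $\eta_0$ on
  $\Mod{V}^\NS(s)$ and on $\zeta^*\Mod{V}^\NS(s)$ therefore agree up to a
  non-zero factor which is independent of $s$. Part (2) follows from
  \eqref{eq:zetaverma}.

  By Lemma~\ref{lem:nonzero}, $g^\NS\ne0$, so $P^\NS\neq0$ by part (1). By the
  same lemma, $[\eta]^\NS$ is a linear combination of products of at most $N$
  elements of $\g$. Reorder these with $f,y$ on the left and $x,e$ on the
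  right. As $[\eta]^\NS$ has weight $0$, only the powers $h^n$ with $n\le N$
  contribute to its action on $\ket{s}$. Thus $\deg P^\NS\le N$. Part (2)
  transfers both statements to $P^\Ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
  We show that $P^\epsilon(s_{i,j})=0$ for all $(i,j)\in\T^\epsilon$, by
  induction on $j$ and for both sectors at once. For $j=0$, this is
  Lemma~\ref{lem:P}(1).

  Let $(i,j)\in\K^\epsilon$. Then $(i,j-1)$ lies in the extended Kac table of
  the other sector, so $s_{i,j-1}$ is a zero of the polynomial of that sector.
  By Lemma~\ref{lem:P}(2) and \eqref{eq:reflections}, $P^\epsilon$ vanishes at
  \begin{equation}
    \tfrac t2-s_{i,j-1}=-s_{i,j}=s_{u-i,v-j}.
  \end{equation}
  Since $(u-i,v-j)\in\K^\epsilon$, Lemma~\ref{lem:arith} shows that this number
  is not one of the $s_{i',0}$ with $i'\in\I^\epsilon$. So it is a zero of
  $G^\epsilon$, by Lemma~\ref{lem:P}(1). By \eqref{eq:sym}, $s_{i,j}$ is also a
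  zero of $G^\epsilon$, and hence of $P^\epsilon$. This completes the
  induction.

  By Lemma~\ref{lem:arith}, we have found $N$ distinct zeros of $P^\epsilon$,
  which is non-zero and has degree at most $N$. Consequently,
  \begin{equation}
    P^\epsilon(s)\doteq\prod_{(i,j)\in\T^\epsilon}(s-s_{i,j})
    \qquad\text{and}\qquad
    G^\epsilon(s)\doteq\prod_{(i,j)\in\K^\epsilon}(s-s_{i,j}).
  \end{equation}
  For $\epsilon=\NS$, this is the required formula. The polynomial $G^\Ra$ is
  even and its zeros are simple, so it does not vanish at $0$. Its factors
  therefore pair up into the products
  $(s-s_{i,j})(s+s_{i,j})=2\bigl(\frac12(s^2-1)-q_{i,j}\bigr)$, one for each
  orbit in $\overline{\K}{}^\Ra$. This gives the formula for $\epsilon=\Ra$.
\end{proof}

\begin{rmk}
  Of Proposition~\ref{prop:chi}, the arguments above use only the existence of
  a non-zero singular vector $\chi\in\V$ with the stated weights. They apply to
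  the quotient $\V/\langle\chi\rangle$ whether or not it is known to be simple.
  This quotient is a highest weight module over itself, so
  Lemma~\ref{lem:hwsimple} reproves that $\langle\chi\rangle$ is the maximal
  ideal.
\end{rmk}

\end{document}
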